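# Matrix formulae and the atomic basis for quasi-cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilbert, Philbin and Wright gave a matrix formula for one-sided closed curves on unpunctured non-orientable surfaces, with principal laminations as coefficients. They deduced Laurent positivity and skein relations. We extend the formula to all curves, to punctured surfaces and to all non-spiralling multi-laminations. We then determine all positive elements of the algebra. For every non-orientable marked surface with nonempty boundary, the quasi-cluster algebra equals its upper algebra and has an explicit basis of bracelets. An element is positive in every cluster if and only if its coefficients in this basis are nonnegative. In particular, the structure constants are nonnegative.

## 1. Introduction

### 1.1. Known results

Quasi-cluster algebras were defined by Dupont and Palesi [DP]. Wilson added punctures and lamination coefficients [W1]. The best results I know for non-orientable surfaces are the following.

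* Wilson [W2] gave expansion formulae for quasi-cluster variables and proved their Laurent positivity for all coefficients.
* Gilbert, Philbin and Wright [GPW, Theorems 6.4 and 6.8], extending [MW], gave the matrix formula described above. Their skein relations [GPW, §7] have, in general, undetermined signs.
* Quasi-cluster monomials form a basis for unpunctured Möbius strips [DP, Theorem 7.5]. Linear independence of cluster monomials is studied in a general setting, using Newton polytopes, in [LI].

I know of no basis theorem for any other non-orientable surface. The bibliography of [W2] lists a manuscript on bases, which to my knowledge has not appeared.

For orientable surfaces, bracelet bases were constructed in [FG, MSW], and their structure constants were shown to be nonnegative in [FG, Th]. Equality with the upper algebra was proved in the unpunctured case in [Mu, CLS]. Mandel and Qin [MQ] proved atomicity using cluster scattering diagrams. These require an exchange matrix, which a non-orientable surface does not have.

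### 1.2. Setting

Let $S$ be a compact connected non-orientable surface with $\partial S\ne\emptyset$. Let $M\subset S$ be a finite set meeting every boundary component. Interior points of $M$ are *punctures*. We exclude the Möbius strip with $|M|=1$, whose algebra is a Laurent polynomial ring.

Let $\mathcal T$ be the decorated Teichmüller space. Its points are hyperbolic structures on $S\setminus M$ with geodesic boundary, with a spike or cusp and a chosen horocycle at each marked point.

A *curve* is either an *arc* (a geodesic between marked points, boundary segments included) or a *loop* (a closed geodesic, possibly traversed several times). Curves may cross themselves. A curve is *simple* if it is embedded away from its endpoints. In particular, a simple loop never bounds a Möbius strip.

For an arc $\gamma$, let $x_\gamma$ be its lambda length. For a loop, put
$$\Lambda_\gamma=e^{\operatorname{length}(\gamma)/2},\qquad x_\gamma=\Lambda_\gamma+(-1)^\delta\Lambda_\gamma^{-1},$$
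where $\delta=1$ if $\gamma$ is one-sided and $\delta=0$ otherwise. For each ideal triangulation $T$, boundary segments included, the functions $(x_e)_{e\in T}$ identify $\mathcal T$ with $\mathbb R_{>0}^T$ [P, DP, W1].

Let $h_p$ be the length of the horocycle at a puncture $p$. For a set $P$ of punctures, let $\sigma_P$ be the involution that replaces the horocycle at each $p\in P$ by the one of length $1/h_p$ [FT]. It multiplies $x_\gamma$ by $h_p$ for every end of $\gamma$ at a point $p\in P$. The *chart* $(T,P)$ is the coordinate system $(\sigma_Px_e)_{e\in T}$.

The *quasi-cluster algebra* $\mathcal A$ is generated over $\mathbb Z$ by the $x_b^{\pm1}$, for boundary segments $b$, and the $\sigma_Px_\gamma$, for simple arcs and simple one-sided loops $\gamma$. The *upper algebra* $\mathcal U$ consists of the functions that are integer Laurent polynomials in every chart. Such a function is *positive* if its coefficients are nonnegative in every chart.

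Charts and quasi-clusters differ by invertible monomial substitutions (§2). They therefore define the same $\mathcal U$ and the same positive elements.

A *signed multicurve* $L$ consists of:

* a finite sum $\sum k_\gamma\gamma$ of distinct, pairwise non-crossing simple curves with positive integer weights, except that boundary segments may have any integer weight;
* a subset $P(L)$ of the punctures at which these curves end.

Let $C(L)$ be its set of two-sided loops. Define
$$a_L=\sigma_{P(L)}\prod_{\gamma\notin C(L)}x_\gamma^{k_\gamma},\qquad \theta_L=a_L\prod_{c\in C(L)}\big(\Lambda_c^{k_c}+\Lambda_c^{-k_c}\big).$$
Here $\Lambda_c^k+\Lambda_c^{-k}=x_{c^k}$ is a Chebyshev polynomial in $x_c$. One-sided loops enter through ordinary powers. The $\theta_L$ with $C(L)=\emptyset$ are the quasi-cluster monomials.

### 1.3. Results

A *lamination* $K$ is a finite set of disjoint, non-isotopic leaves with positive integer weights. A leaf is a simple loop or an embedded path with ends on $\partial S\setminus M$.

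Let $i(K,\gamma)$ be the total weight of the lifted leaves that separate the two ends of a lift of $\gamma$ to the universal cover, counted per period if $\gamma$ is a loop. Put $\iota(K,\gamma)=i(K,\gamma)$, except that $\iota(K,\gamma)=-k$ if $\gamma$ is an odd power of a one-sided leaf of weight $k$. For laminations $K_1,\dots,K_r$ put
$$\hat x_\gamma=x_\gamma\prod_j y_j^{\iota(K_j,\gamma)/2}.$$
On quasi-arcs this is Wilson's laminated lambda length.

Fix $T$, an orientation of the universal cover, and a directed lift of a curve $\gamma\notin T$. The lift crosses edges $e_1,\dots,e_n$. For a loop the sequence continues as $e_{i+n}=ge_i$, where $g$ is the deck transformation of $\gamma$. Let $l_i,r_i$ be the left and right ends of $e_i$. Let $s_i,z_i$ be the third vertices of the triangles before and after $e_i$.

Write $x(p,q)$ for the lambda length between lifted marked points, with $x(p,p)=0$. For consecutive crossed edges set
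$$G_i=\frac1{x_{e_{i+1}}}\begin{pmatrix}x(r_i,l_{i+1})&x(r_i,r_{i+1})\\ x(l_i,l_{i+1})&x(l_i,r_{i+1})\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
For an arc, also set
$$G_0=\frac{1}{x_{e_1}}\big(x(s_1,l_1),\ x(s_1,r_1)\big),\qquad G_n=\big(x(r_n,z_n),\ x(l_n,z_n)\big)^{\mathsf T}.$$
Every entry is zero or a Laurent monomial in the $x_e$, $e\in T$. Let $\hat G_i$ be obtained from $G_i$ by writing $\hat x_e$ for $x_e$.

Let $w_j(p,q)$ be the total weight of the lifted leaves of $K_j$ separating $p$ from $q$. The shear coordinate of $K_j$ at $e_i$ is the integer
$$\kappa_{ij}=\tfrac12\big(w_j(s_i,l_i)+w_j(r_i,z_i)-w_j(s_i,r_i)-w_j(l_i,z_i)\big).$$
Put $Y_i=\operatorname{diag}\big(\prod_jy_j^{\max(-\kappa_{ij},0)},\ \prod_jy_j^{\max(\kappa_{ij},0)}\big)$.

**Theorem A.** *Let*
$$\Phi_\gamma=\begin{cases}\hat G_0Y_1\hat G_1\cdots Y_n\hat G_n&\text{for an arc},\\ \operatorname{tr}\big(Y_1\hat G_1\cdots Y_n\hat G_nJ^\delta\big)&\text{for a loop}.\end{cases}$$
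*Then $\hat x_\gamma$ equals $\Phi_\gamma$ divided by the greatest monomial in $y_1,\dots,y_r$ that divides $\Phi_\gamma$.*

The main new result is the following.

**Theorem B.**

1. *$\mathcal A=\mathcal U$, and the $\theta_L$ form a $\mathbb Z$-basis of this ring.*
2. *(Atomicity.) An element $\sum c_L\theta_L$ is positive if and only if every $c_L\ge0$.*
3. *Every product of basis elements and functions $x_\gamma$, for arbitrary curves $\gamma$, is a nonnegative integer combination of the $\theta_L$.*
4. *For any laminations $K_1,\dots,K_r$, the same statements hold over $\mathbb Z[y_1^{\pm1},\dots,y_r^{\pm1}]$, in the sense of §9.*

Part 2 strengthens the positivity corollary of [GPW] to a classification of all positive elements. Part 3 gives subtraction-free skein expansions.

Closed surfaces and laminations spiralling into punctures are not treated. Neither occurs in [GPW]. As in [DP, GPW], boundary variables are kept as invertible coefficients.

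The idea of approaching a loop by Dehn twisting a triangulation comes from [Y, MQ]. Here it is combined with inequalities between functions on $\mathcal T$, which take the place of scattering diagrams.

## 2. The coefficient-free formula

Fix a point of $\mathcal T$. The universal cover $\tilde S$ is a convex subset of the upper half-plane. A deck transformation $g$ is represented, up to sign, by a real matrix of determinant $\pm1$. The determinant is $-1$ exactly for one-sided classes.

The horocycle at a lifted marked point $p\in\mathbb{RP}^1$ corresponds to a vector $\pm u_p$ spanning $p$, and $gu_p=\pm u_{gp}$. Write $[\cdot,\cdot]$ for the determinant. Then $x(p,q)=|[u_p,u_q]|$, and $x_\gamma=|\operatorname{tr}g|$ for a loop.

We use three standard identities. For $s,l,z,r$ in cyclic order,
$$x(s,z)\,x(l,r)=x(s,l)\,x(r,z)+x(s,r)\,x(l,z).\tag{1}$$
The Cayley–Hamilton theorem gives
$$x(p,g^2p)=|\operatorname{tr}g|\;x(p,gp).\tag{2}$$
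A generator $\zeta$ of the stabiliser of a lifted puncture $p$, normalised to have trace $2$, satisfies
$$\zeta u=u\pm h_p[u_p,u]\,u_p,\qquad\text{so}\qquad x(q,\zeta q)=h_p\,x(q,p)^2.\tag{3}$$
We also use the corner formula [P]: $h_p$ is the sum of $x_{e''}/(x_ex_{e'})$ over the corners of $T$ at $p$, where $e,e'$ are the sides of the corner and $e''$ is opposite to it.

Suppose an arc $t$ bounds a Möbius strip with one marked point, with core $d$ and interior arc $\beta$. Then (2) gives
$$x_t=x_\beta x_d.\tag{4}$$
If instead $t$ bounds a monogon with one puncture $p$ and radius $\rho$, then (3) gives $x_t=x_\rho\cdot\sigma_{\{p\}}x_\rho$. These are the monomial substitutions relating charts to quasi-clusters. In particular, substituting $\hat x_\beta=\hat x_t/\hat x_d$ in Theorem A gives expansions in quasi-triangulations that contain one-sided loops.

**Lemma 1.** *For an arc $\gamma\notin T$, $x_\gamma=G_0G_1\cdots G_n$. For a loop, $x_\gamma=\operatorname{tr}(G_1\cdots G_nJ^\delta)$.*

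For arcs this is a matrix form of Schiffler's path formula [S].

*Proof.* For $u\in\mathbb R^2$ put $V_i=(|[u_{r_i},u]|,\,|[u_{l_i},u]|)^{\mathsf T}$. If $u$ spans an ideal point beyond $e_{i+1}$, then (1) gives $V_i=G_iV_{i+1}$.

For an arc take $u=u_{z_n}$. Then $V_n=G_n$, and $x_\gamma=G_0V_1$ by (1).

For a loop take $u$ to be the attracting eigenvector of $g$. The map $g$ exchanges left and right exactly when $\delta=1$, so $V_{n+1}=\Lambda_\gamma^{-1}J^\delta V_1$. Thus $\Lambda_\gamma$ is an eigenvalue of $G_1\cdots G_nJ^\delta$.

Each $G_i$ is triangular with determinant $x_{e_i}/x_{e_{i+1}}$. The product therefore has determinant $(-1)^\delta$, and its trace is $\Lambda_\gamma+(-1)^\delta\Lambda_\gamma^{-1}$. ∎

All our functions thus lie in the field $F=\mathbb Q(x_e:e\in T)$, which does not depend on $T$. The $\sigma_P$ form a group. Lemma 1 and the corner formula therefore show that every $\sigma_Px_\gamma$ is positive, with no boundary variable in a denominator. Hence $\mathcal A\subseteq\mathcal U$, and every $\theta_L$ is positive.

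## 3. Degrees and the proof of Theorem A

In this section a lamination $K$ may have positive real weights. It may also contain a small circle of weight $\omega_p\ge0$ around each puncture $p$.

The lifted leaves are dual to the edges of a metric tree. Lifted marked points determine vertices, and the separating weight $w(p,q)$ is their distance. Give $x_e$ the degree $i(K,e)$ for $e\in T$. Let $\deg_K$ denote the top degree of a Laurent polynomial, extended to $F^\times$ by subtraction.

**Lemma 2.** *For every $T$, we have $\deg_Kx_\gamma=\iota(K,\gamma)$ and $\deg_Kh_p=-2\omega_p$.*

*Proof.* For $s,l,z,r$ in cyclic order,
$$w(s,z)+w(l,r)=\max\{w(s,l)+w(r,z),\ w(s,r)+w(l,z)\}.$$
Indeed, a leaf cutting off one of the four points contributes equally to all three sums. Any other separating leaf has type $sl|zr$ or $sr|lz$. It contributes twice its weight to the left side and to one sum on the right. Since leaves are disjoint, only one of these two types occurs.

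By positivity, the degrees satisfy the same relation, obtained from (1). Taking $(l,r)=e_1$ proves the claim for arcs by induction on the number of crossings with $T$.

For a loop, take a lifted boundary marked point $p$. By (2),
$$\deg_Kx_\gamma=w(p,g^2p)-w(p,gp).$$
If $i(K,\gamma)>0$, then $g$ translates an axis in the tree by $i(K,\gamma)$. So $w(p,g^jp)=j\,i(K,\gamma)+2\operatorname{dist}(p,\text{axis})$, and the claim follows.

Otherwise $g$ has a fixed point in the tree, and $w(p,g^jp)=2\operatorname{dist}(p,\operatorname{Fix}g^j)$. The only lifted leaf that $g^2$ can stabilise is the lift of $\gamma$ itself. Hence $\operatorname{Fix}g^2=\operatorname{Fix}g$, unless $\gamma$ is an odd power of a one-sided leaf of weight $k$. In that case $\operatorname{Fix}g^2$ is an edge of length $k$ and $\operatorname{Fix}g$ is its midpoint. The degree is $0$ or $-k$, respectively.

Finally, in (3) take $q$ on the boundary. The set $\operatorname{Fix}\zeta$ is the vertex $p$ together with the edge of length $\omega_p$ around it, if there is one. Thus $w(q,\zeta q)=2(w(q,p)-\omega_p)$, which gives $\deg_Kh_p=-2\omega_p$. ∎

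*Proof of Theorem A.* Expand the products in Lemma 1. A term corresponds to an ordering $(e_i^-,e_i^+)$ of the ends of each $e_i$, chosen $g$-invariantly for a loop. Put $\varepsilon_i=1$ for the ordering $(l_i,r_i)$, which is the first matrix index, and $\varepsilon_i=-1$ otherwise. The term is
$$m_\varepsilon=\prod_i x(e_i^+,e_{i+1}^-)\Big/\prod_i x_{e_i},$$
where $e_0^+=s_1$ and $e_{n+1}^-=z_n$ for an arc.

Suppose $m_\varepsilon\neq0$. For consecutive crossed edges, $e_i^+$ and $e_{i+1}^-$ are not both the common vertex. So $e_i^+=s_{i+1}$ or $e_{i+1}^-=z_i$. In either case
$$w_j(e_i^+,e_{i+1}^-)=w_j(e_i^+,z_i)+w_j(s_{i+1},e_{i+1}^-)-w_j(s_{i+1},z_i).$$
Summing over $i$ gives
$$\deg_{K_j}m_\varepsilon=\text{const}_j+\sum_i\varepsilon_i\kappa_{ij},\tag{5}$$
where the constant does not depend on $\varepsilon$.

In the variables $\hat x_e$, the corresponding term of $\hat x_\gamma$ has $y_j$-exponent $\frac12(\iota(K_j,\gamma)-\deg_{K_j}m_\varepsilon)$. In $\Phi_\gamma$ it has exponent $\frac12\sum_i(|\kappa_{ij}|-\varepsilon_i\kappa_{ij})$. By (5), $\Phi_\gamma/\hat x_\gamma$ is a product of powers of the $y_j$. By Lemma 2, the least $y_j$-exponent in $\hat x_\gamma$ is $0$. This determines the quotient. ∎

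## 4. Coordinates and a valuation

Choose a point inside each boundary segment. Triangulate $S$ using these points and the punctures as vertices, with every puncture inside a self-folded triangle. Delete the radii of the self-folded triangles, push the boundary edges inward, and separate the endpoints slightly.

The resulting *cutting arcs* divide $S$ into triangles, once-punctured monogons, and one small disc at each boundary point of $M$.

For a signed multicurve $L$, define a vector $I(L)$ as follows. For a cutting arc $\ell$, let $I_\ell=\sum k_\gamma\, i(\ell,\gamma)$. For a puncture $p$, let $I_p$ be the weighted number of ends at $p$, negated if $p\in P(L)$.

Let $\mathcal N$ be the lattice of integer vectors such that the sum over the three sides of each triangle is even, and $I_\ell\equiv I_p\pmod 2$ whenever $\ell$ bounds the monogon containing $p$.

**Lemma 3.** *The map $I$ is a bijection from signed multicurves to $\mathcal N$. If all boundary weights are nonnegative, then all $I_\ell\ge0$, and $|I_p|\le I_\ell$ in each monogon.*

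*Proof.* First assume the boundary weights are nonnegative. Draw each arc or two-sided loop of weight $k$ as $k$ parallel copies. Draw a one-sided loop of weight $k$ as $\lfloor k/2\rfloor$ copies of the boundary of its Möbius neighbourhood, together with the core if $k$ is odd.

This identifies unsigned multicurves with isotopy classes of embedded curve systems that have no contractible component and no circle around a puncture. Normal coordinates now apply, and they do not use an orientation.

In minimal position, such a system consists of corner segments in each triangle. In a monogon it has $|I_p|$ segments ending at $p$ and $(I_\ell-|I_p|)/2$ segments going around $p$. In a small disc every segment ends at the marked point. So the system is determined by its coordinates.

Conversely, take a vector of $\mathcal N$ satisfying the triangle inequalities and $|I_p|\le I_\ell$, and glue such segments. The lifted components do not backtrack in the tree dual to the lifted cutting arcs. The system is therefore essential and has the prescribed coordinates. The signs of the $I_p$ record $P(L)$.

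For general boundary weights, note that adding all boundary segments to $L$ adds $2$ to every $I_\ell$ and leaves every $I_p$ unchanged. Doing this often enough reduces both injectivity and surjectivity to the first case. ∎

Let $K^*$ consist of the cutting arcs and a circle around each puncture. Give its leaves $\mathbb Q$-linearly independent weights with $0<\omega_p<1<\omega_\ell$. Put $v=\deg_{K^*}$, computed in one fixed triangulation.

Then $v(ff')=v(f)+v(f')$. Also $v(f+f')\le\max(v(f),v(f'))$, with equality if the two values differ. Lemma 2 gives
$$v(\theta_L)=\langle\omega,I(L)\rangle.\tag{6}$$
By Lemma 3, this number determines $L$. We record a consequence.

**(V)** *If $\gamma_1,\dots,\gamma_s$ are distinct, pairwise non-crossing simple curves, then for any $P$ the numbers $v(\sigma_Px_{\gamma_i})$ are linearly independent over $\mathbb Q$.*

Indeed, a relation would give two different signed multicurves with the same value. So distinct Laurent monomials in these functions have distinct values. The value of a nonzero Laurent polynomial in them is that of a unique *leading monomial*. This applies to every chart.

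## 5. Twisting a chart

Let $C$ be a finite set of disjoint two-sided simple loops. Let $\tau$ be a product of one Dehn twist about each, in any directions.

For a Laurent polynomial $f$ in the chart $(T,P)$, let $f^{(j)}$ be the same polynomial in the corresponding variables of $(\tau^jT,P)$. The formulae of §2 depend only on topology. Hence $\theta_L^{(j)}=\theta_L$ whenever no curve of $L$ crosses $C$.

For $c\in C$, in the notation of Lemma 1, put
$$\mu_c=\prod_{i=1}^n\frac{x(r_{i+1},l_{i+1})}{x(r_i,l_{i+1})}.\tag{7}$$
This is a Laurent monomial in the edges crossed by $c$, so it involves no boundary variable. It is unchanged when horocycles are rescaled, so it is the same monomial in every chart $(T,P)$.

The product of the upper-left entries of the $G_i$ is $\mu_c^{-1}$. The product of the lower-right entries is $\mu_c$. Applying Lemma 1 to $c^k$ gives
$$x_{c^k}=\mu_c^k+\mu_c^{-k}+(\text{a Laurent polynomial with nonnegative coefficients}).\tag{8}$$
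A change of orientation conventions at most inverts $\mu_c$.

**Lemma 4.** *For each $c\in C$, the conventions can be chosen so that:*

1. *$\mu_c^{(j)}\to\Lambda_c$ pointwise on $\mathcal T$ as $j\to\infty$;*
2. *$v(\mu_c^{(j)})=v(x_c)$ for all large $j$.*

*Proof.* Take $\tau$ supported in disjoint annuli. Fix a lift $\tilde c$ and name its two sides left and right. Among the components of the complement of the lifted annuli, one adjoins $\tilde c$ on the left and one on the right. Let $\varphi$ and $\psi$ be the lifts of $\tau$ that are the identity on these two components, respectively.

Both lifts commute with the stabiliser of $\tilde c$, and $\varphi=g\psi$ for a generator $g$ of this stabiliser. Direct $\tilde c$ by $g$, and orient $\tilde S$ to agree with the names of the sides. These choices are topological.

At a given point of $\mathcal T$, choose coordinates with $g=\operatorname{diag}(\Lambda_c,\Lambda_c^{-1})$ and with the left ideal points negative.

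The left component adjoins another geodesic, which is a lift of a boundary segment or of a curve of $C$. The map $\varphi$ fixes its endpoints and all their $g$-translates. It also preserves the order of ideal points. So the $\varphi$-orbit of each left marked point stays in a compact subset of $(-\infty,0)$. Likewise, $\psi$-orbits on the right stay in compact subsets of $(0,\infty)$.

The function $\mu_c^{(j)}$ is given by (7) at the points
$$l_i'=\varphi^jl_i,\qquad r_i'=\varphi^jr_i=g^j\psi^jr_i\qquad(1\le i\le n+1).$$
As $j\to\infty$, the $l_i'$ stay bounded and the $r_i'$ tend to $+\infty$. Also $r'_{n+1}=gr_1'=\Lambda_c^2r_1'$.

Write $u_p=\pm\xi_p(p,1)^{\mathsf T}$ with $\xi_p>0$. Then $x(p,q)=\xi_p\xi_q|p-q|$ and $\xi_{gp}=\Lambda_c^{-1}\xi_p$. Therefore
$$\mu_c^{(j)}=\Lambda_c^{-1}\prod_i\frac{r'_{i+1}-l'_{i+1}}{r'_i-l'_{i+1}}=\Lambda_c\prod_i\frac{1-l'_{i+1}/r'_{i+1}}{1-l'_{i+1}/r'_i}\longrightarrow\Lambda_c.$$

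For the second claim, some lifted cutting arc crosses $\tilde c$, because $I(c)\ne0$. Translate it by a power of $g$ so that all $l_i'$, for all $j$, lie behind it. For large $j$, all $r_i'$ lie beyond it.

Let $o$ be the midpoint of the corresponding edge in the tree of $K^*$. It lies on the axis of $g$, and $w(r_i',l_k')=w(r_i',o)+w(o,l_k')$ for $1\le i,k\le n+1$. By Lemma 2 the value of (7) telescopes:
$$v(\mu_c^{(j)})=w(gr_1',o)-w(r_1',o).$$
Since $r_1'$ is on the forward side of $o$, this difference is the translation length of $g$, which is $v(x_c)$. ∎

From now on we use these conventions. By (V) and Lemma 4(2), the $\mu_c$ are multiplicatively independent.

Call a chart *adapted* to $L$ if $a_L$ is a Laurent monomial in it, with each $x_b$ having exponent $k_b$.

**Lemma 5.** *Every signed multicurve has an adapted chart.*

*Proof.* Treat the one-sided loops $d$ of $L$ in turn. Join $d$ to a marked point by an embedded path that avoids the arcs of $L$, the arcs already added, and the other one-sided loops. This is possible because disjoint one-sided loops do not separate a surface. The path may cross $C(L)$.

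A thin neighbourhood of $d$ and the path is a Möbius strip with one marked point. Add its boundary arc $t$ and its interior arc $\beta$. Neither is a boundary segment, since we excluded the Möbius strip with $|M|=1$.

Complete all these arcs and those of $L$ to a triangulation $T$. By (4), the chart $(T,P(L))$ is adapted. ∎

Take a chart $(T,P)$ adapted to $L$, and twist about $C=C(L)$. All the charts $(\tau^jT,P)$ are then adapted. By (8),
$$\theta_L=a_L\prod_{c\in C}\big(\mu_c^{k_c}+\mu_c^{-k_c}\big)+R_L,\tag{9}$$
where $R_L$ has nonnegative coefficients.

Lemma 4 gives $R_L^{(j)}\to0$ pointwise. Hence **every monomial of $R_L$ tends to zero under twisting**. On the other hand, the monomial $m_L=a_L\prod_c\mu_c^{k_c}$ satisfies
$$m_L^{(j)}\longrightarrow a_L\prod_c\Lambda_c^{k_c}\ \ge\ 2^{-|C|}\,\theta_L.\tag{10}$$
So $m_L$ does not occur in $R_L$. By the independence of the $\mu_c$, its coefficient in $\theta_L$ is exactly $1$.

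## 6. Separating the bracelets

**Lemma 6.** *Suppose $\theta_L\le B\,\theta_{L'}$ on $\mathcal T$ for a constant $B$. Then $L$ and $L'$ agree, signs included, after their two-sided loops are deleted. Moreover $C(L)\subseteq C(L')$.*

*Proof.* In any chart, both functions have nonnegative coefficients. Substitute arbitrary real powers of $t$ for the variables and let $t\to\infty$. For every weighting of the variables, the degree of $\theta_L$ is at most that of $\theta_{L'}$. Thus the Newton polytope of $\theta_L$ lies in that of $\theta_{L'}$, in every chart.

Put $C'=C(L')$. For $c\in C'$, apply Lemma 2 to the lamination with the single leaf $c$:
$$\sum_\gamma k_\gamma\, i(c,\gamma)=\deg_c\theta_L\le\deg_c\theta_{L'}=0.$$
Boundary segments contribute nothing to the sum. Hence no curve of $L$ crosses $C'$.

Now take a chart adapted to $L'$ and twist about $C'$. By the inclusion of Newton polytopes, each monomial $m$ of $\theta_L$ is a weighted geometric mean of monomials of $\theta_{L'}$, with rational weights. By (9) for $L'$, the sequence $m^{(j)}$ tends either to $0$ or to $a_{L'}\prod_{c\in C'}\Lambda_c^{q_c}$ for some rational $q_c$.

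Since $\theta_L^{(j)}=\theta_L$ for all $j$, passing to the limit shows that $f=\theta_L/a_{L'}$ is a finite integer combination of products of rational powers of the $\Lambda_c$, $c\in C'$.

The functions $\Lambda_c^{\pm1}$ are roots of $t^2-x_ct+1$. So $f$ is integral over $\mathbb Z[x_c:c\in C']$, inside the ring of real functions on $\mathcal T$. An equation of integral dependence is an identity in $F$, and two of its nonzero terms must have the same value under $v$.

By (V), every nonzero polynomial in the $x_c$ has value in $\sum_c\mathbb Z\,v(x_c)$. Hence $v(f)\in\sum_c\mathbb Q\,v(x_c)$.

Let $A'$ be $L'$ with $C'$ deleted. Use (6), clear denominators, and move negative terms to the other side. This gives integers $q>0$ and $p_c,p'_c\ge0$ with
$$I\Big(qL+\sum_{c\in C'}p_c\,c\Big)=I\Big(qA'+\sum_{c\in C'}p'_c\,c\Big).$$
Both arguments are signed multicurves, because $L$ does not cross $C'$. They are equal by Lemma 3, and both assertions follow. ∎

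**Proposition 7.** *Fix $L$, a chart $(T,P)$ adapted to it, and a twist $\tau$ about $C(L)$. For each $L'$ and all sufficiently large $j$, the coefficient of $m_L^{(j)}$ in the expansion of $\theta_{L'}$ in $(\tau^jT,P)$ is $1$ if $L'=L$, and $0$ otherwise.*

*Proof.* The case $L'=L$ was shown after (10).

Suppose the coefficient is nonzero for infinitely many $j$. For these $j$, positivity gives $\theta_{L'}\ge m_L^{(j)}$ on $\mathcal T$. By (10), $\theta_L\le2^{|C(L)|}\theta_{L'}$. Lemma 6 shows that $L$ and $L'$ can differ only in their two-sided loops, and that $C(L)\subseteq C(L')$.

Fix one such $j$. The chart $(\tau^jT,P)$ is adapted to $L'$ as well. Use it as the starting chart for (9) applied to $L'$, now twisting about all of $C(L')$.

In that notation our monomial is $a_{L'}\prod_{c\in C(L)}\mu_c^{\pm k_c}$. It has a nonzero limit by Lemma 4, so it does not occur in $R_{L'}$. It must therefore equal one of the monomials $a_{L'}\prod_{c\in C(L')}\mu_c^{\pm k'_c}$.

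The $\mu_c$ are multiplicatively independent, so $C(L)=C(L')$ and $k_c=k_c'$ for all $c$. Thus $L=L'$. ∎

In a finite sum $f=\sum c_L\theta_L$, each $c_L$ is therefore a single Laurent coefficient of $f$ in a suitable chart. So the $\theta_L$ are linearly independent, and $f$ is positive only if all $c_L\ge0$. The converse holds because each $\theta_L$ is positive. This proves Theorem B(2).

## 7. The bracelets span $\mathcal U$

For a boundary segment $b$, let $\operatorname{ord}_b$ be the $x_b$-adic valuation of $F$ in a chart. We first check that it does not depend on the chart.

Any two ideal triangulations are connected by flips. See [H], and [DP, W1] for the non-orientable case. In the relation (1) for a flip, $b$ occurs at most once among the four sides. The change of the other variables thus remains birational after setting $x_b=0$. So flips preserve $\operatorname{ord}_b$.

Next choose a triangulation in which the puncture $p$ lies in a self-folded triangle, with radius $\rho$ and outer side $t$. Then $\sigma_{\{p\}}$ acts by $x_\rho\mapsto x_t/x_\rho$ and fixes the other variables. The arc $t$ is not a boundary segment. So $\sigma_{\{p\}}$ also preserves $\operatorname{ord}_b$.

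Let $\mathcal U^+$ be the set of $f\in\mathcal U$ with $\operatorname{ord}_bf\ge0$ for all $b$. Every element of $\mathcal U$ enters $\mathcal U^+$ after multiplication by a boundary monomial, and such a multiplication permutes the $\theta_L$. It therefore suffices to show that $\mathcal U^+$ lies in their span.

Let $0\ne f\in\mathcal U^+$. By (V) and (6), $v(f)\in\langle\omega,\mathcal N\rangle$. By Lemma 3, $v(f)=v(\theta_L)$ for some $L$.

Choose a chart adapted to $L$, and take $j$ large. Lemma 4(2) gives
$$v(m_L^{(j)})=v(\theta_L)=v(f).$$
So $m_L^{(j)}$ is the leading monomial of both $f$ and $\theta_L$ in the chart $(\tau^jT,P)$. Its $x_b$-exponent is $k_b$. Since $f\in\mathcal U^+$, every $k_b\ge0$, and hence $\theta_L\in\mathcal U^+$.

Let $c\in\mathbb Z$ be the coefficient of $m_L^{(j)}$ in $f$. Its coefficient in $\theta_L$ is $1$. So $f-c\,\theta_L$ lies in $\mathcal U^+$, and it is zero or has smaller value than $f$.

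By Lemma 3 and the inequalities $\omega_p<1<\omega_\ell$, only finitely many $L$ with nonnegative boundary weights have $v(\theta_L)\le v(f)$. Repeating the subtraction therefore ends at zero.

Thus the $\theta_L$ form a $\mathbb Z$-basis of $\mathcal U$. Products of positive elements are positive, so Theorem B(3) follows from B(2).

## 8. The equality $\mathcal A=\mathcal U$

It remains to show that $x_c\in\mathcal A$ for every two-sided simple loop $c$, since then every $\theta_L$ lies in $\mathcal A$. Step 1 adapts an idea from [MSW, CLS].

For a lifted boundary marked point $p$, let $p_-,p_+$ be its neighbours along $\partial\tilde S$. Write $u,u_-,u_+$ for the three vectors.

**Step 1. If $x(p_-,p_+)\in\mathcal A$ for some $p$, then every $x_c\in\mathcal A$.**

Pull $c$ along an embedded path to the marked point below $p$. This gives a simple arc freely homotopic to $c$. Lift it to $(p,gp)$, directed so that its initial end is the one nearer to the segment $(p,p_+)$.

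Sliding one end along the adjacent boundary segment gives $(p_+,gp)$ or $(p,gp_-)$. Each of these is simple or contractible, so its lambda length lies in $\mathcal A$.

For any $2\times2$ matrix $g$ and any three vectors,
$$\operatorname{tr}(g)[u,u_+]=[gu,u_+]+[u,gu_+],\qquad [u_-,u]\,u_+=[u_-,u_+]\,u-[u,u_+]\,u_-.$$
Combining these identities gives
$$\operatorname{tr}(g)\,[u_-,u][u,u_+]=[u_-,u][gu,u_+]+[u_-,u_+][u,gu]-[u,u_+][u,gu_-].$$
The right side lies in $\mathcal A$. The two brackets on the left are boundary variables up to sign, so they are invertible. Hence $x_c\in\mathcal A$.

**Step 2. Such a point $p$ exists.**

If some boundary component has at least two marked points, take $p$ over that component. Then $(p_-,p_+)$ is a simple arc.

If there are at least two boundary components, take a simple arc $(p,q)$ joining two of them. The four arcs $(p_\pm,q)$ and $(p_\pm,q_+)$ are simple, since they arise by sliding the ends in disjoint collars. Relation (1) expresses $x(p_-,p_+)\,x(q,q_+)$ as a polynomial in their lambda lengths. The factor $x(q,q_+)$ is invertible in $\mathcal A$.

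In the remaining case there is a single boundary segment $b$. Let $\partial$ be its class in the fundamental group. By (2), $x(p_-,p_+)=|\operatorname{tr}\partial|\,x_b$.

Cut $S$ along arcs based at the boundary marked point into $m\ge0$ once-punctured monogons and a polygon with boundary word
$$\zeta_1\cdots\zeta_m\,\alpha_1\alpha_1\cdots\alpha_k\alpha_k\,\partial^{-1}.$$
This normal form exists because $S$ is non-orientable. Choose matrices for the generators with $\operatorname{tr}\zeta_i=2$. Put $D_j=\zeta_1\cdots\zeta_m\alpha_1^2\cdots\alpha_j^2$, so that $D_k=\partial$.

Since $\det\alpha_j=-1$, we have $\alpha_j^2=\operatorname{tr}(\alpha_j)\,\alpha_j+1$. Thus
$$\operatorname{tr}D_j=\operatorname{tr}D_{j-1}+\operatorname{tr}(\alpha_j)\operatorname{tr}(D_{j-1}\alpha_j).$$
The classes $\alpha_j$ and $D_{j-1}\alpha_j$ are one-sided. They are represented by sides or diagonals of the polygon, so they are simple. Their traces therefore lie in $\mathcal A$.

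It remains to treat $D_0$. Let $p_i$ be the lifted puncture fixed by $\zeta_i$. Expanding with (3),
$$\operatorname{tr}D_0=2+\sum_{s\ge2}\ \sum_{i_1<\dots<i_s}\pm\prod_{a=1}^s h_{p_{i_a}}\,x(p_{i_a},p_{i_{a+1}}),\qquad i_{s+1}=i_1.$$
For $i\neq i'$, the arc $(p_i,p_{i'})$ is simple: it is the union of the radii of two monogons, pushed off the boundary. Hence $h_{p_i}x(p_i,p_{i'})=\sigma_{\{p_i\}}x(p_i,p_{i'})$ lies in $\mathcal A$.

So $\operatorname{tr}\partial\in\mathcal A$. This completes the proof of Theorem B(1).

## 9. Coefficients

Fix laminations $K_1,\dots,K_r$ as in §1.3. For $f=\sigma_Px_\gamma$ or $f=\theta_L$, put
$$\hat f=f\prod_jy_j^{\deg_{K_j}(f)/2}.$$
By Lemma 2 this is independent of the triangulation and extends the notation $\hat x_\gamma$. Here $\deg_{K_j}h_p=0$.

Let $R=\mathbb Z[y_1^{\pm1},\dots,y_r^{\pm1}]$. Define $\hat{\mathcal A}$, $\hat{\mathcal U}$ and positivity as before, but over $R$ and with the rescaled variables. An element of $R$ is nonnegative if its coefficients are.

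Theorem B(4) asserts that $\hat{\mathcal A}=\hat{\mathcal U}$ has $R$-basis $\{\hat\theta_L\}$, and that parts 2 and 3 hold with nonnegative coefficients in $R$.

*Proof.* By (5), all monomials of $x_\gamma$ have the same $K_j$-degree modulo $2$. The same is true of $h_p$, because the three sides of a triangle have even total weight. Hence each $\hat f$ is, in every rescaled chart, a Laurent polynomial with coefficients in $\mathbb Z_{\ge0}[y_1,\dots,y_r]$.

Let $R'=\mathbb Z[y_1^{\pm1/2},\dots,y_r^{\pm1/2}]$. Over $R'$ the rescaling is by units. By part 1, any $f\in\hat{\mathcal U}$ is therefore uniquely $\sum c_L\hat\theta_L$ with $c_L\in R'$.

By Proposition 7, each $c_L$ equals a Laurent coefficient of $f$ in a rescaled chart, up to a monomial in $y$ with integer exponents. So $c_L\in R$, and $c_L$ is nonnegative if $f$ is positive. This gives the basis and both positivity statements.

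Finally, part 1 lets us write $f=\sum_{\epsilon\in\{0,1\}^r}y^{\epsilon/2}f_\epsilon$ with $f_\epsilon\in\hat{\mathcal A}$. Comparing exponents of $y$ in one rescaled chart gives $f=f_0$. Thus $\hat{\mathcal U}=\hat{\mathcal A}$. ∎

Explicitly, suppose $x_{\gamma_1}\cdots x_{\gamma_s}=\sum c_L\theta_L$. Then every $c_L\ge0$, and
$$\hat x_{\gamma_1}\cdots\hat x_{\gamma_s}=\sum_Lc_L\prod_jy_j^{\left(\sum_a\iota(K_j,\gamma_a)-\deg_{K_j}\theta_L\right)/2}\;\hat\theta_L.$$
The exponents that occur are integers by part 4. They are nonnegative because top degrees cannot cancel in a positive sum.
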